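\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,thmtools,thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{topsep=0.5ex,itemsep=0ex,parsep=0.25ex}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\td}{td}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}

\title{\Large\textbf{A Short Proof of the Product Structure Theorem\\
for Graph Classes with Strongly Sublinear Separators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

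\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Wood showed that if a hereditary graph class admits separators
of size $cn^{1-\epsilon}$, then for each fixed $\delta>0$ its $n$-vertex members
are subgraphs of the strong product of a graph of bounded tree-depth and a
complete graph of size $O(n^{1-\epsilon+\delta})$. We give a short self-contained
proof: cut a ternary separator tree into subtrees of equal height, and count the
nodes in each. This also lowers the leading constant to $c$. Letting the heights
grow gives $\delta=0$ with tree-depth $O(\log\log n)$, and a third way of cutting
the same tree recovers the optimal exponent. Finally, we give a short proof of
the matching lower bound for grids, in a form that holds for all sizes and depths.
\end{abstract}

\section{Introduction}
\label{Introduction}

A product structure theorem places each graph\footnote{Graphs are finite and
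simple, and $n\geq 1$ denotes the number of vertices. We say $G$ is
\emph{contained} in $G'$ if $G'$ has a subgraph isomorphic to $G$. A class is
\emph{hereditary} if it includes all induced subgraphs of its members. Logarithms
are binary unless a base is shown, and $\NN=\{1,2,\dots\}$.} of a given class
inside a strong product of graphs that are easier to understand. Dvo\v{r}\'ak and
Wood~\cite{DW} found such a theorem whose only hypothesis is that the class is
hereditary and has strongly sublinear separators. This note gives a simpler proof
of their theorem.

\subsection{Background}

A set $S$ of vertices in an $n$-vertex graph $G$ is a \emph{balanced separator}
if no component of $G-S$ has more than $\frac n2$ vertices. The least size of such
a set is the \emph{separation-number} $\sep(G)$. For a class $\GG$, we write
$\sep(\GG)\leq cn^{1-\epsilon}$ if this bound holds for every $n$ and every
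$n$-vertex graph in $\GG$. A parameter is \emph{strongly sublinear} on $\GG$ if it
satisfies such a bound for some $c>0$ and $\epsilon\in(0,1)$.

The strong product $H\boxtimes K_m$ has a clique of size $m$ for each vertex of
$H$, with two cliques completely joined when the corresponding vertices are
adjacent. So $G$ is contained in $H\boxtimes K_m$ exactly when $V(G)$ has a
partition $(V_x:x\in V(H))$ into possibly empty parts of size at most $m$, such
that $xy\in E(H)$ whenever an edge of $G$ joins distinct parts $V_x$ and $V_y$.
The following theorem provides such a partition in which $H$ has bounded
tree-depth.\footnote{In a rooted forest, the \emph{depth} of a node is its
distance from the root of its tree, and the \emph{vertex-height} is one more than
the largest depth. Two nodes are \emph{comparable} if they are equal or one is an
ancestor of the other. The \emph{closure} of the forest is the graph joining all
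pairs of distinct comparable nodes. The \emph{tree-depth} $\td(H)$ is the least
$t$ such that $H$ is contained in the closure of a rooted forest of vertex-height
$t$.} (Results in \cite{DW} are numbered as in the arXiv version.)

\begin{thm}[{\cite[Theorem~5]{DW}}]
\label{Main}
Given $0<\delta<\epsilon<1$, there is an integer $t=t(\delta,\epsilon)$ such that
for every $c>0$ and every hereditary class $\GG$ with
$\sep(\GG)\leq cn^{1-\epsilon}$, each $n$-vertex graph in $\GG$ is contained in
some $H\boxtimes K_m$ with
\[
\td(H)\leq t\qquad\text{and}\qquad
m\leq \tfrac{c\,2^\epsilon}{2^\epsilon-1}\,n^{1-\epsilon+\delta}.
\]
\end{thm}

The proof in \cite{DW} rests on a fragmentation lemma, going back to Lipton and
Tarjan~\cite{LT80} and Edwards and McDiarmid~\cite{EM94}: deleting
$O(n^{1-\alpha\epsilon})$ vertices leaves components of size at most $n^\alpha$.
That lemma is proved by adding up the cost of the separators over all scales
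(see~\cite{Wood18}). It is then applied in an induction on $t$, with $\alpha$
chosen at each step to balance the deleted set against the parts found later.

\subsection{Bounded Width Partitions}

Theorem~\ref{Main} needs neither the fragmentation lemma nor the induction on
$t$. It does not even need smaller subgraphs to have smaller separators. In
Section~\ref{Treedepth} we prove the following directly from the definitions.

\begin{restatable}{thm}{Uniform}
\label{thmUniform}
Let $G$ be an $n$-vertex graph whose induced subgraphs all have
separation-number at most $k$. Then for each $t\in\NN$, the graph $G$ is contained
in some $H\boxtimes K_m$ with $\td(H)\leq t$ and $m\leq kn^{2/t}$.
\end{restatable}

Taking $k=cn^{1-\epsilon}$ and $t=\ceil{2/\delta}$ gives Theorem~\ref{Main}, with
the better bound $m\leq cn^{1-\epsilon+\delta}$. A small change to the argument
reduces $t$ to $O_\epsilon(\log\frac1\delta)$, and allows $\delta=0$ with
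tree-depth $O_\epsilon(\log\log n)$ (Theorem~\ref{Growing}). These orders of
growth are the same as in \cite{DW}, and the leading constant in $m$ remains $c$.

Dvo\v{r}\'ak and Wood also determined the best exponent of $n$ for each $t$ (when
$\frac1\epsilon$ is an integer). Section~\ref{Exponent} derives their upper bound
from the same construction, with the same constant. It then deduces their
characterisation of strongly sublinear separators by star-partitions.
Section~\ref{Lower} proves their lower bound by a single short induction. The only
external result that we use is the Loomis--Whitney inequality, and only in
Section~\ref{Lower}.

Our tools have a long history. Recursive separator trees underlie nested
dissection~\cite{LRT79}, and gathering components into a bounded number of groups
is a standard step~\cite{LT79}. The closest precedent that we know for cutting
such a tree into bands of levels is due to Dvo\v{r}\'ak~\cite[Section~5.3]{Dvorak18}.
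He uses shallow subtrees of a recursively built tree-decomposition to obtain
layerings with small components. Here the subtrees are contracted to form $H$. We
make no claim that the exponent $\frac2t$ in Theorem~\ref{thmUniform} is optimal.
A longer route, through \cite[Theorem~8]{DW} and the tree-width bound of
Dvo\v{r}\'ak and Norin~\cite{DN19}, gives $m\in O(k^{1-1/t}n^{1/t})$.

\section{Bounded Tree-depth Partitions}
\label{Treedepth}

This section proves Theorem~\ref{thmUniform}, and with it Theorem~\ref{Main}.

Given an $n$-vertex graph $G$, build a rooted tree $T$ whose nodes are non-empty
subsets of $V(G)$, starting with the root $V(G)$. For a node $X$, let $S_X$ be a
smallest balanced separator in $G[X]$, and list the vertex-sets of the components
of $G[X]-S_X$. While the list has four or more sets, replace the two smallest by
their union, which has size at most $\frac12|X|$. The remaining sets are the
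children of $X$. Then:
\begin{enumerate}[(T1)]
\item Each node has at most three children, each of at most half its size. So a
node at depth $j$ has size at most $n/2^j$, and $j\leq\log n$.
\item The sets $S_X$ partition $V(G)$, and if an edge of $G$ joins $S_X$ and
$S_Y$, then $X$ and $Y$ are comparable.
\end{enumerate}
Property (T2) holds because each node $X$ is the disjoint union of $S_X$ and its
children, and no edge of $G$ joins two different children of $X$.

Now delete some edges of $T$, and call the resulting subtrees \emph{blocks}. The
\emph{weight} of a block $B$ is $\sum_{X\in B}|S_X|$. Contracting each block in
$T$ gives a rooted tree, and comparable nodes stay comparable. Let $H$ be the
closure of this tree, and assign to each block $B$ the part $\bigcup_{X\in B}S_X$.
By (T2) we obtain:

\begin{obs}
\label{Blocks}
If each root--leaf path of $T$ meets at most $t$ blocks, and $m$ is the largest
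weight of a block, then $G$ is contained in $H\boxtimes K_m$, where $H$ is the
closure of a rooted tree of vertex-height at most $t$.
\end{obs}

\Uniform*

\begin{proof}
Let $h\coloneqq\floor{\frac1t\log n}+1$. Delete the edge from each non-root node
to its parent whenever the depth of the node is a multiple of $h$. All depths are
at most $\log n<th$, so each root--leaf path meets at most $t$ blocks. By (T1),
the number of nodes in a block is at most
\begin{equation}
\label{Count}
1+3+\dots+3^{h-1}\leq(1+3)^{h-1}=4^{h-1}.
\end{equation}
Thus each block has weight at most $4^{h-1}k\leq kn^{2/t}$. Apply
Observation~\ref{Blocks}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Since $\GG$ is hereditary, Theorem~\ref{thmUniform} applies to each $n$-vertex
graph in $\GG$ with $k=cn^{1-\epsilon}$. For $t=\ceil{2/\delta}$ it gives
$m\leq cn^{1-\epsilon+\delta}\leq
\frac{c\,2^\epsilon}{2^\epsilon-1}n^{1-\epsilon+\delta}$.
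\end{proof}

The proof of the main theorem is now complete. For the refinements, note that if
$G$ lies in a hereditary class $\GG$ with $\sep(\GG)\leq cn^{1-\epsilon}$, then
\begin{equation}
\label{Small}
|S_X|\leq c|X|^{1-\epsilon}\quad\text{for each node $X$ of $T$.}
\end{equation}
So deeper nodes have smaller separators, and deeper blocks can be taller.

\begin{thm}
\label{Growing}
Let $\epsilon\in(0,1)$ and $\delta\in[0,1)$, and let
$\beta\coloneqq\frac{1-\epsilon}2$. If $\GG$ is a hereditary class with
$\sep(\GG)\leq cn^{1-\epsilon}$, then each $G\in\GG$ with $n\geq2$ vertices is
contained in some $H\boxtimes K_m$ with
\[
\td(H)\leq 2+\log_{1+\beta}M\qquad\text{and}\qquad m\leq cn^{1-\epsilon+\delta},
\]
where $M\coloneqq\min\{\frac2\delta,\log n\}$ (read as $\log n$ if $\delta=0$).
\end{thm}

\begin{proof}
Let $a_0\coloneqq0$ and
$a_{i+1}\coloneqq a_i+1+\floor{\beta a_i+\frac\delta2\log n}$. Delete the edges
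from the nodes at depths $a_1,a_2,\dots$ to their parents. By \eqref{Count} with
$h=a_{i+1}-a_i$, a block rooted at depth $a_i$ has at most
$2^{(1-\epsilon)a_i}n^\delta$ nodes. By (T1) and \eqref{Small}, each of these nodes
contributes at most $c(n/2^{a_i})^{1-\epsilon}$ to the weight. So each block has
weight at most $cn^{1-\epsilon+\delta}$.

We have $a_1\geq\max\{1,\frac\delta2\log n\}=\frac1M\log n$ and
$a_{i+1}\geq(1+\beta)a_i$. Hence $a_t\geq(1+\beta)^{t-1}a_1>\log n$ for
$t\coloneqq2+\floor{\log_{1+\beta}M}$, and each root--leaf path meets at most $t$
blocks. Apply Observation~\ref{Blocks}.
\end{proof}

\section{The Optimal Exponent and Star Partitions}
\label{Exponent}

To get the exact trade-off between $t$ and $m$, we cut $T$ according to the sizes
of its nodes. The thresholds below are implicit in \cite{DW}, and the estimate of
the weight is the classical one behind the fragmentation lemma~\cite{LT80,EM94}.
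Observation~\ref{Blocks} lets us handle all the thresholds at once.

\begin{thm}[{\cite[Lemma~14]{DW}}]
\label{Sharp}
Let $\epsilon\in(0,1)$ and $t\in\NN$. If $\GG$ is a hereditary class with
$\sep(\GG)\leq cn^{1-\epsilon}$, then each $n$-vertex $G\in\GG$ is contained in
some $H\boxtimes K_m$, where $H$ is the closure of a rooted tree of vertex-height
at most $t$, and
$m\leq\frac{c\,2^\epsilon}{2^\epsilon-1}\,n^{(1-\epsilon)/(1-\epsilon^t)}$.
\end{thm}

\begin{proof}
Let $q_i\coloneqq n^{(1-\epsilon^i)/(1-\epsilon^t)}$. Then
$1=q_0\leq\dots\leq q_t=n$ and $q_{i+1}=q_1q_i^\epsilon$. The \emph{rank} of a node
$X$ is the largest $i\leq t-1$ with $q_i\leq|X|$. Delete the edges of $T$ whose
ends have different ranks. Ranks do not increase down the tree, so each root--leaf
path meets at most $t$ blocks.

Let $B$ be a block with root $X$ and rank $i$, so $|X|\leq q_{i+1}$. For $v\in X$,
the nodes of $B$ that contain $v$ form a descending path. By (T1) their sizes,
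read from the bottom, are at least $q_i,2q_i,4q_i,\dots$. By \eqref{Small}, the
weight of $B$ is at most
\[
\sum_{Y\in B}c|Y|^{1-\epsilon}
=\sum_{v\in X}\ \sum_{Y\in B:\,v\in Y}c|Y|^{-\epsilon}
\leq q_{i+1}\sum_{j\geq0}c\,(2^jq_i)^{-\epsilon}
=\frac{c\,2^\epsilon}{2^\epsilon-1}\,q_1.
\]
Apply Observation~\ref{Blocks}.
\end{proof}

The remaining upper bounds in \cite[Section~3]{DW} are obtained by choosing $t$,
which may depend on $n$. For example,
$t=\ceil{\log_\epsilon\frac{\delta}{1-\epsilon+\delta}}$ suffices in
Theorem~\ref{Main}. And for $n\geq2$, taking $t=\ceil{\log_{1/\epsilon}(1+\log n)}$
gives $(1-\epsilon^t)^{-1}\leq1+\frac1{\log n}$, so that
$m\leq\frac{2c}{2^\epsilon-1}n^{1-\epsilon}$.

The case $t=2$ concerns stars. The \emph{tree-partition-width} of $G$ is the least
$m$ such that $G$ is contained in $F\boxtimes K_m$ for some tree $F$. Requiring $F$
to be a star defines the \emph{star-partition-width}.

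\begin{cor}[{\cite[Theorem~3]{DW}}]
If one of separation-number, tree-partition-width and star-partition-width is
strongly sublinear on a hereditary class, then all three are.
\end{cor}

\begin{proof}
If $\sep(\GG)\leq cn^{1-\epsilon}$, then Theorem~\ref{Sharp} with $t=2$ gives
star-partition-width $O(n^{1/(1+\epsilon)})$. Stars are trees, so it remains to
show that $\sep(G)$ is at most the tree-partition-width of $G$. Take a partition
$(V_x:x\in V(F))$ that attains the latter, and root the tree $F$. Let $x$ be a
deepest node such that the parts at $x$ and its descendants together have more
than $\frac n2$ vertices. Then each component of $F-x$ carries at most $\frac n2$
vertices, so $V_x$ is a balanced separator.
\end{proof}

\section{Lower Bounds}
\label{Lower}

This section shows that the exponent in Theorem~\ref{Sharp} cannot be lowered when
$\epsilon=\frac1d$ for an integer $d\geq2$. For $n=L^d$, let $G_n^d$ be the grid
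graph on $\{1,\dots,L\}^d$. The subgraphs of $d$-dimensional grids have
separation-number $O(n^{1-1/d})$; see \cite[Section~2]{DW}.

As in \cite{DW}, we add up an isoperimetric inequality over the sets lying below a
part. We make two changes. First, boundaries are measured in $\ZZ^d$, so the
inequality holds for sets of every size. Second, they are charged directly to the
ancestor parts. Together these remove the case analysis and the side conditions on
$n$ and $m$.

\begin{lem}[Loomis--Whitney \cite{LW49}]
\label{LW}
Every finite set $A\subseteq\ZZ^d$ satisfies
$|A|^{d-1}\leq\prod_{i=1}^d|\pi_i(A)|$, where $\pi_i$ deletes the $i$-th
coordinate.
\end{lem}

An \emph{exit} of $A$ is a pair $(v,i)$ with $v\in A$ and $v+e_i\notin A$, where
$e_i$ is the $i$-th unit vector. Each line in direction $e_i$ that meets $A$
supplies an exit. By Lemma~\ref{LW} and the AM--GM inequality, the number of exits
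of $A$ is at least
\begin{equation}
\label{Exits}
\sum_{i=1}^d|\pi_i(A)|\geq d\,|A|^{1-1/d}.
\end{equation}

\begin{thm}
\label{Grid}
Let $d\geq2$ and $t\geq1$ be integers, and let $\epsilon\coloneqq\frac1d$. If
$G_n^d$ is contained in $H\boxtimes K_m$ and $\td(H)\leq t$, then
\[
m\geq\left(\tfrac n9\right)^{(1-\epsilon)/(1-\epsilon^t)}-n^{1-\epsilon}.
\]
\end{thm}

\begin{proof}
The grid has a partition $(V_x:x\in V(F))$ into parts of size at most $m$, where
$F$ is a rooted forest of vertex-height at most $t$, and every edge joins parts at
comparable nodes. Since the grid is connected, we may take $F$ to be a tree. Let
$A_x$ be the union of the parts at $x$ and its descendants. Define
\[
s\coloneqq m+n^{1-\epsilon}\qquad\text{and}\qquad
N_j\coloneqq(j+3)^2\,s^{(1-\epsilon^{t-j})/(1-\epsilon)}
\quad\text{for }0\leq j\leq t.
\]
We show by downward induction on $j$ that $|A_x|\leq N_j$ for each node $x$ at
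depth $j$. At the root this reads
\begin{equation}
\label{Root}
n\leq9\,s^{(1-\epsilon^t)/(1-\epsilon)},
\end{equation}
which is the desired bound.

There are no nodes at depth $t$. Let $x$ have depth $j<t$, and let $y$ range over
the children of $x$. If $(v,i)$ is an exit of $A_y$, then $v+e_i$ lies either
outside the grid or in one of the $j+1$ parts on the path from the root to $x$. For
each $i$, at most $n^{1-\epsilon}+(j+1)m$ grid vertices $v$ have this property. The
sets $A_y$ are disjoint, so \eqref{Exits} implies
\[
\sum_y|A_y|^{1-\epsilon}\leq n^{1-\epsilon}+(j+1)m.
\]
By induction $|A_y|\leq N_{j+1}^\epsilon|A_y|^{1-\epsilon}$. Since $N_{j+1}\geq1$
and $2\epsilon\leq1$,
\[
|A_x|\leq m+\sum_y|A_y|
\leq(j+2)\,s\,N_{j+1}^\epsilon
\leq(j+2)(j+4)\,s^{(1-\epsilon^{t-j})/(1-\epsilon)}
\leq N_j.\qedhere
\]
\end{proof}

For fixed $d$ and $t$, the subtracted term in Theorem~\ref{Grid} has lower order.
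Thus $m\geq(\frac n{12})^{(1-\epsilon)/(1-\epsilon^t)}$ for large $n$, which is
\cite[Theorem~19]{DW}. Since Theorem~\ref{Grid} also allows $t$ to grow with $n$,
it gives the following explicit form of \cite[Theorem~20]{DW}. In particular, the
order $\log\log n$ in Theorem~\ref{Growing} is best possible.

\begin{cor}
Let $d,n\geq2$ and $c>0$. If $G_n^d$ is contained in $H\boxtimes K_m$ with
$m\leq cn^{1-1/d}$, then
\[
\td(H)\geq\log_d\log n-\log_d\log\big(9(c+1)^2\big).
\]
\end{cor}

\begin{proof}
Let $t\coloneqq\td(H)$ and $\epsilon\coloneqq\frac1d$. Substituting
$s\leq(c+1)n^{1-\epsilon}$ into \eqref{Root}, and using
$\frac{1-\epsilon^t}{1-\epsilon}\leq2$, gives $n\leq9(c+1)^2n^{1-\epsilon^t}$.
Hence $\log n\leq d^{\,t}\log\big(9(c+1)^2\big)$.
\end{proof}

\small
\begin{thebibliography}{9}

\bibitem{Dvorak18}
Z.~Dvo\v{r}\'ak.
Thin graph classes and polynomial-time approximation schemes.
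In \emph{Proc.\ 29th ACM--SIAM Symposium on Discrete Algorithms}, 2018.
arXiv:1704.00125.

\bibitem{DN19}
Z.~Dvo\v{r}\'ak and S.~Norin.
Treewidth of graphs with balanced separations.
\emph{J. Combin. Theory Ser. B}, 137:137--144, 2019.

\bibitem{DW}
Z.~Dvo\v{r}\'ak and D.~R. Wood.
Product structure of graph classes with strongly sublinear separators.
\emph{Innov. Graph Theory}, 2:191--222, 2025. arXiv:2208.10074.

\bibitem{EM94}
K.~Edwards and C.~McDiarmid.
New upper bounds on harmonious colorings.
\emph{J. Graph Theory}, 18:257--267, 1994.

\bibitem{LRT79}
R.~J. Lipton, D.~J. Rose, and R.~E. Tarjan.
Generalized nested dissection.
\emph{SIAM J. Numer. Anal.}, 16:346--358, 1979.

\bibitem{LT79}
R.~J. Lipton and R.~E. Tarjan.
A separator theorem for planar graphs.
\emph{SIAM J. Appl. Math.}, 36:177--189, 1979.

\bibitem{LT80}
R.~J. Lipton and R.~E. Tarjan.
Applications of a planar separator theorem.
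\emph{SIAM J. Comput.}, 9:615--627, 1980.

\bibitem{LW49}
L.~H. Loomis and H.~Whitney.
An inequality related to the isoperimetric inequality.
\emph{Bull. Amer. Math. Soc.}, 55:961--962, 1949.

\bibitem{Wood18}
D.~R. Wood.
Defective and clustered graph colouring.
\emph{Electron. J. Combin.}, Dynamic Survey DS23, 2018.

\end{thebibliography}
\end{document}
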